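\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\bk}{\boldsymbol\kappa}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fd}{\mathfrak d}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\begin{document}

\title{Sharp moments of products of $L$-functions in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine unconditionally the order of magnitude of mixed moments of
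$\mathrm{GL}(1)$ and $\mathrm{GL}(2)$ $L$-functions on every interval
$[T,T+H]$ with $T^{2/3+\varepsilon}\le H\le T$, for all exponents in the
range that Hagen obtained for $H=T$. We also allow Maass forms, vertical
shifts as large as $T/2$, and twists by short Dirichlet polynomials with
arbitrary coefficients. The untwisted estimate becomes an asymptotic
formula as the exponents tend to zero. One consequence is the order of the
first moment of the Dedekind zeta function of every cubic field.
\end{abstract}

\maketitle

\section{Introduction}

Moments measure how often an $L$-function is large, and mixed moments
measure how often several are large together. A sharp bound on all short
intervals says more than one on $[T,2T]$, since it prevents the large values
from gathering in any one stretch of the critical line. This paper is about
such bounds.

Fix $L$-functions $L_a(s)=\sum_n\lambda_a(n)n^{-s}$, $1\le a\le r$, of
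degrees $d_a\in\{1,2\}$, with repetitions allowed. Each is $\zeta(s)$, the
$L$-function of a primitive Dirichlet character, or the $L$-function of a
holomorphic or Maass cuspidal newform of any weight, level and nebentypus.
We study
\[
I_{\boldsymbol k}(T,H;\boldsymbol\tau)
=\int_T^{T+H}\prod_{a=1}^r|L_a(\tfrac12+it+i\tau_a)|^{2k_a}\,dt .
\]

For $H=T$, and under the relevant Riemann hypotheses, sharp upper bounds are
known for all positive exponents. See Harper \cite{Harper} for $\zeta$,
Curran \cite{Curran1} for its shifts, Hagen \cite{Hagen1} for products
satisfying the Ramanujan conjecture, and Durkan--Karak--Mahatab \cite{DKM}
for Dedekind zeta functions.

Unconditionally, Heap--Radziwi\l\l--Soundararajan \cite{HRS} proved the sharp
upper bound for $\zeta$ when $0\le k\le2$. Curran \cite{Curran2} treated two
shifts of $\zeta$ of size at most $T^{1/2-\varepsilon}$, with $k_1=k_2\le1$.
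The closest earlier work is that of Hagen \cite{Hagen}. For distinct $L_a$,
none attached to a Maass form, he proved
\begin{equation}\label{hagen}
I_{\boldsymbol k}(T,T;\boldsymbol0)\asymp T(\log T)^{k_1^2+\dots+k_r^2}
\qquad(d_1k_1+\dots+d_rk_r\le2),
\end{equation}
and his lower bound holds for all positive exponents. Other sharp lower
bounds are due to Heap--Soundararajan \cite{HS} and Gun--Kumar--Thakur
\cite{GKT}.

For a single function, the endpoint of the range in \eqref{hagen} is
understood on intervals of length $T^{2/3+\varepsilon}$ in the classical
cases. This is the work of Iwaniec \cite{Iw} and Ivi\'c--Motohashi \cite{IM}
for $|\zeta|^4$, and of Good \cite{Good} for holomorphic forms of level one.
We reach the same length in the whole range.

\begin{thm}\label{main1}
Fix $\varepsilon>0$. Let $T$ be large, $H\le T$, $|\tau_a|\le T/2$ and
$k_a\ge0$. Suppose that either
\begin{enumerate}
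\item[(i)] $H\ge T^{2/3+\varepsilon}$ and $d_1k_1+\dots+d_rk_r\le2$, or
\item[(ii)] $H\ge T^{1/3+\varepsilon}$, every $d_a=1$, and
$k_1+\dots+k_r\le1$.
\end{enumerate}
Then
\[
I_{\boldsymbol k}(T,H;\boldsymbol\tau)
=H\exp\bigg(\sum_{p\le T}\frac1p
\Big|\sum_{a=1}^rk_a\lambda_a(p)p^{-i\tau_a}\Big|^2
+O(k_1+\dots+k_r)\bigg).
\]
The implied constant depends only on $\varepsilon$ and $L_1,\dots,L_r$.
\end{thm}

If the $L_a$ are distinct, Selberg orthogonality (see \cite{Jiang}) turns
this into
\begin{equation}\label{distinct}
I_{\boldsymbol k}(T,H;\boldsymbol0)
=e^{O(k_1+\dots+k_r)}H(\log T)^{k_1^2+\dots+k_r^2}.
\end{equation}
This contains \eqref{hagen}, and it is an asymptotic formula whenever
$\boldsymbol k\to\boldsymbol0$, however slowly. If every $L_a=\zeta$ and
$k_1+\dots+k_r\le2$, case (i) gives
\[
I_{\boldsymbol k}(T,H;\boldsymbol\tau)\asymp
H(\log T)^{k_1^2+\dots+k_r^2}\prod_{a<b}
\Big|\zeta\Big(1+\frac1{\log T}+i(\tau_a-\tau_b)\Big)\Big|^{2k_ak_b},
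\]
which removes the Riemann hypothesis from \cite{Curran1} in this range.

The second theorem allows a twist. Let the $\omega(p)$ be independent and
uniform on the unit circle, and extend $\omega$ completely multiplicatively.
Put
\[
\cL_a(\omega)=\prod_{p\le T^2}\sum_{n\ge0}
\frac{\lambda_a(p^n)\omega(p)^n}{p^{n(1/2+i\tau_a)}},
\]
and let $q$ be the product of the conductors of the $L_a$ of degree one.

\begin{thm}\label{main2}
There is $\delta>0$, depending only on $\varepsilon$ and the $L_a$, with the
following property. Under the hypotheses of Theorem~\ref{main1}, uniformly
for all complex $c(n)$ supported on $n\le T^\delta$, $(n,q)=1$,
\[
\frac1H\int_T^{T+H}\prod_a|L_a(\tfrac12+it+i\tau_a)|^{2k_a}
\Big|\sum_n\frac{c(n)}{n^{it}}\Big|^2dt
\asymp\E\bigg[\prod_a|\cL_a(\omega)|^{2k_a}
\Big|\sum_nc(n)\omega(n)\Big|^2\bigg].
\]
For the same $H$, the lower bound holds for all fixed real $k_1,\dots,k_r$.
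\end{thm}

\begin{rem}
The main content of both theorems is the upper bound. An exponent smaller
than $2/3$ in (i) would imply a bound stronger than the Weyl bound for every
$L$-function of degree two.

We do not enlarge the range of exponents in \eqref{hagen}. For $\zeta$ this
would require $\int_T^{2T}|\zeta(\frac12+it)|^{2k}dt\le T^{1+o(1)}$ for some
$k>2$, which we cannot prove. See \cite{dFP} for the current bounds. For
$\zeta$ and $H=T$, the limit $k\to0$ in \eqref{distinct} is the moment
counterpart of Radziwi\l\l's conjecture on Gaussian tails, recently settled
in \cite{SCLT}, and we claim no novelty for that case.
\end{rem}

The next result removes the modularity hypothesis from
\cite[Corollary~3]{Hagen}.

\begin{cor}\label{dedekind}
Let $K$ be a number field with Galois closure $K'$. Suppose that the
permutation representation of $\mathrm{Gal}(K'/\mathbb Q)$ on the embeddings
of $K$ is $\bigoplus_j\pi_j^{m_j}$, with distinct irreducible $\pi_j$ of
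dimension at most two. Then, for $0\le k\le2/[K:\mathbb Q]$ and
$T^{2/3+\varepsilon}\le H\le T$,
\[
\int_T^{T+H}|\zeta_K(\tfrac12+it)|^{2k}dt\asymp H(\log T)^{k^2\sum_jm_j^2}.
\]
In particular, the order is $H(\log T)^{2k^2}$ for $0\le k\le2/3$ and every
non-Galois cubic field, including the totally real ones.
\end{cor}

\begin{proof}
A two-dimensional $\pi_j$ has a non-zero vector fixed by $\mathrm{Gal}(K'/K)$,
and hence so does $\mathrm{Sym}^2\pi_j$. If the latter were irreducible,
Frobenius reciprocity would make it a constituent of dimension three. It is
therefore reducible, so $\pi_j$ is induced from a quadratic field. By the
theorems of Hecke and Maass, $L(s,\pi_j)$ is the $L$-function of a newform.
Apply \eqref{distinct} to $\zeta_K=\prod_jL(s,\pi_j)^{m_j}$.
\end{proof}

\subsubsection*{The upper bounds strategy}
We follow the interpolation scheme of \cite{Harper,RS,HRS}, with the H\"older
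weights of \cite{Hagen}. The new input is Proposition~\ref{twisted}. It says
that on short intervals, against the square of any short polynomial, the
mean of $|L_a|^{4/d_a}$ is dominated by that of the random Euler product.
One concentration inequality replaces the combinatorics of \cite{Hagen}, and
it does not need the Ramanujan conjecture.

On long intervals we obtain the fourth moment of a Dirichlet $L$-function
from a second moment with a long twist, in the spirit of \cite{BCR}. This
avoids the unpublished formula used in \cite{Hagen}. A short interval differs
from a long one by oscillating weights. These produce no main terms, and we
bound them with the Kuznetsov formula, following the approach of Iwaniec
\cite{Iw} and Jutila \cite{Jutila}.

\subsubsection*{The lower bounds strategy}
We show that $\log|L_a|$ differs from a prime sum by $O(1)$ in mean, also
after any short twist, and apply Jensen's inequality. The argument combines
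Selberg's mollification \cite{Selberg} with convexity as in Heath-Brown
\cite{HB}.

\subsubsection*{Structure of the paper}
Section~\ref{s2} deduces both theorems from two propositions.
Section~\ref{s3} proves the twisted moment estimates, and Section~\ref{s4}
uses them to prove those propositions. The appendices contain the
concentration inequality and the shifted convolution estimate.

\section{The H\"older reduction and proofs of the main theorems}\label{s2}

Put $\rho_a=4/d_a$ in case (i) and $\rho_a=2$ in case (ii), and write
$\bk=2\boldsymbol k$. In both cases $H\ge T^{d_a\rho_a/6+\varepsilon}$, and
the condition on the exponents is
\begin{equation}\label{range}
\kappa_a\ge0,\qquad\sum_a\kappa_a/\rho_a\le1 .
\end{equation}
Except where \eqref{range} is invoked, we assume only that $\bk$ is real with
$|\kappa_a|\le B$, for a fixed $B\ge4$. We choose a small constant $\eta>0$,
then $\delta$ small in terms of $\eta$ and $\varepsilon$, then a large
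integer $j_0$. Implied constants may depend on these choices.

\subsection{The random model}
A \emph{polynomial} is a finite sum
$A=\sum_{(u,v)=1}c(u/v)\omega(u)\overline{\omega(v)}$. Its \emph{height} is
the largest $uv$ that occurs. Heights are submultiplicative. We regard a
function of $\omega$ as a function of $t$ by setting $\omega(p)=p^{-it}$, and
write $\langle f\rangle=H^{-1}\int_T^{T+H}f(t)\,dt$. For heights at most
$T^{1/10}$ the frequencies $\log(u/v)$ are spaced by $\gg T^{-1/5}$, so the
Montgomery--Vaughan theorem gives
\begin{equation}\label{MV}
\langle A_1\overline{A_2}\rangle=\E[A_1\overline{A_2}]
+O\big(T^{-1/10}(\E|A_1|^2\,\E|A_2|^2)^{1/2}\big).
\end{equation}

Let $\alpha_{a,j}(p)$, $j\le d_a$, be the local parameters of $L_a$, and put
$b_p=p^{-1/2}(1+\sum_a|\lambda_a(p)|)$. We have
$|\alpha_{a,j}(p)|\le1+|\lambda_a(p)|$, and
$|\alpha_{a,j}(p)|\le p^{7/64}$ by \cite{KS}. Rankin--Selberg theory gives
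$\sum_{p\le x}b_p^2\log p\ll\log x$. Hence
\begin{equation}\label{primes}
\sum_pb_p^3\ll1,\qquad
\sum_{p\le T^2}b_p^2\min\Big(1,\frac{y\log p}{\log T}\Big)\ll\log2y
\quad(y\ge1).
\end{equation}
For $p\le T^2$ with $p\nmid q$, let $\ell_p\in\mathbb R^r$ have coordinates
\[
\ell_p^{(a)}=\Re\sum_{n=1}^2\sum_{j\le d_a}
\frac{\alpha_{a,j}(p)^n\omega(p)^n}{np^{n(1/2+i\tau_a)}},
\]
and let $\ell_p=0$ for all other primes. Put
\[
\cS=\sum_p\ell_p,\qquad\cM(\bk,A)=\E\big[e^{\bk\cdot\cS}|A|^2\big].
\]
By \eqref{primes}, $\log|\cL_a|=\cS^{(a)}+O(1)$. Thus the right-hand side in
Theorem~\ref{main2} is $\asymp\cM(\bk,A)$, with $A=\sum c(n)\omega(n)$.
Independence and a Taylor expansion at each prime give
\begin{equation}\label{model}
\log\cM(2\boldsymbol k,1)=\sum_{p\le T}\frac1p
\Big|\sum_ak_a\lambda_a(p)p^{-i\tau_a}\Big|^2+O(|\boldsymbol k|^2).
\end{equation}

\subsection{Prime blocks and Taylor approximation}
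For $j\ge0$ put
\[
T_j=T^{2e^{-j}},\quad\cP_j=\sum_{T_{j+1}<p\le T_j}\ell_p,\quad
\cS_j=\sum_{n\ge j}\cP_n,\quad U_j=e^{2j/3},\quad K_j=\lceil e^{3j/4}\rceil .
\]
Larger indices correspond to smaller primes, and $\cS_0=\cS$. Block $j$ is
\emph{good} if the Euclidean norm of $\cP_j$ is at most $U_j$. Let $\nu$ be
the least $j\ge j_0$ such that all blocks of index at least $j$ are good, and
put $\cS_*=\cS_\nu$. With $E_K(x)=\sum_{m\le K}x^m/m!$, define
\[
\cN_j(\bz)=\prod_{n\ge j}E_{K_n}(\bz\cdot\cP_n),\qquad
\cQ_{j_0}=1,\qquad
\cQ_j=\Big(\frac{|\cP_{j-1}|}{U_{j-1}}\Big)^{2K_{j-1}}\quad(j>j_0),
\]
and write $\cN=\cN_{j_0}$. Then $\cQ_j\ge1$ when $\nu=j$.

We have $|E_K(x)e^{-x}-1|\le e^{4|x|-K}$ and $U_n=o(K_n)$. So, for large $j_0$
and complex $\bz$ with $|z_a|\le B$,
\begin{equation}\label{taylor}
|\cN_j(\bz)e^{-\bz\cdot\cS_j}-1|\le\tfrac12\qquad\text{whenever }\nu\le j.
\end{equation}
We also take $j_0$ so large that $\prod_{n\ge j_0}T_n^{6K_n}\le T^\delta$.
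Since $\cP_n$ has height at most $T_n^2$, the product of $\cQ_j$ with at most
one Taylor factor from each block $n\ge j_0$ has height at most $T^\delta$.

\subsection{The reduction}
Let $A\ne0$ be a polynomial of height at most $T^\delta$ that involves no
prime dividing $q$. Put
\[
R_a=\log|L_a(\tfrac12+it+i\tau_a)|-\cS_*^{(a)},\qquad
\mathcal Y=\max_{|z_1|,\dots,|z_r|\le B}|\cN(\bz)e^{-\bz\cdot\cS_*}|\ge1 .
\]

\begin{prop}\label{master}
If $Z$ is one of $\mathcal Y$, $e^{\rho_aR_a}$, $|R_a|$, then
$\langle Ze^{\bk\cdot\cS_*}|A|^2\rangle\ll\cM(\bk,A)$.
\end{prop}

\begin{prop}\label{mass}
We have $\langle e^{\bk\cdot\cS_*}|A|^2\rangle\asymp\cM(\bk,A)$ and
$\langle e^{\bk\cdot\cS_*}\rangle=e^{O(|\bk|)}\cM(\bk,1)$.
\end{prop}

Both are proved in Section~\ref{s4}.

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2}]
Let $\mathsf E$ denote expectation for the probability measure on $[T,T+H]$
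proportional to $e^{\bk\cdot\cS_*}|A|^2dt$. The twisted moment equals
\[
\langle e^{\bk\cdot\cS_*}|A|^2\rangle\;
\mathsf E\big[e^{\kappa_1R_1+\dots+\kappa_rR_r}\big].
\]
The propositions give $\mathsf E|R_a|\ll1$ and $\mathsf E[e^{\rho_aR_a}]\ll1$.
By Jensen's inequality the second factor is at least $e^{-O(|\bk|)}$. Under
\eqref{range}, H\"older's inequality bounds it above by
\[
\prod_a\mathsf E[e^{\rho_aR_a}]^{\kappa_a/\rho_a}\le e^{O(|\bk|)}.
\]
Proposition~\ref{mass} now gives Theorem~\ref{main2}. Taking $A=1$ and using
\eqref{model} gives Theorem~\ref{main1}.
\end{proof}

\section{Polynomial mean values and twisted moments}\label{s3}

\subsection{Concentration under a twist}
A \emph{tilted measure} is a probability measure on the model of the form
\[
\E_{\bk,A}[Z]=\E\big[Ze^{\bk\cdot\cS}|A|^2\big]/\cM(\bk,A),
\]
where $|\kappa_a|\le B$ and $A\ne0$ is any polynomial of height at most $T$.
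We write $\|\cdot\|_m$ for its $L^m$ norm. Every bound for these norms is
uniform in $\bk$, $A$ and $\boldsymbol\tau\in\mathbb R^r$. Call $Z$
\emph{tame} if $\|Z\|_m\ll_m1$ for every $m\ge1$. A product of a bounded
number of tame variables is tame.

\begin{lem}\label{conc}
Let $y\ge1$ and $F=\sum_{p\le T^2}F_p(\omega(p))$, where $\E F_p=0$ and
$|F_p|\ll b_p\min(1,y\log p/\log T)$. Then, uniformly for integers $n\ge1$,
and for each fixed $m$,
\[
\|F\|_{2n}\ll\sqrt{(y+n)\log2y},\qquad\|e^{|F|}\|_m\ll\exp(y^{3/5}).
\]
\end{lem}

The proof is in Appendix~\ref{appA}. Taking $y=\log T$ and $F=\bk\cdot\cS$
shows that
\begin{equation}\label{crude}
\cM(\bk,A)=T^{o(1)}\E|A|^2 .
\end{equation}

In the rest of this section we fix $a$ and write $L,d,\lambda,S$ for
$L_a,d_a,\lambda_a,\cS^{(a)}$. Let $\fq$ be the conductor of $L$, and put
$C(t)=\fq(t/2\pi)^d$. After translating $t$ and rotating $\omega$, we may
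assume that $\tau_a=0$ and that the interval of integration lies in
$[T/2,5T/2]$. When $d=1$, the twisting polynomials below are assumed to
involve no prime dividing $\fq$.

\subsection{Smooth truncations}
Fix an even function $g\ge0$ of integral $1$, supported in $[-1,1]$, such that
\[
\widetilde g(w)=\int g(x)e^{wx}dx\ll\exp(|\Re w|-|w|^{3/4}).
\]
A Gevrey bump of order less than $4/3$ has this property. The function
\[
V_\eta(x)=\int_{x/\eta}^\infty g(y)\,dy
=\frac1{2\pi i}\int_{(1)}\widetilde g(\eta w)e^{-wx}\frac{dw}w
\]
is $1$ for $x\le-\eta$ and $0$ for $x\ge\eta$. Write
$1/L(s)=\sum\mu_L(n)n^{-s}$. For $|x-d/2|\le\eta$ put
\[
D_x(s)=\sum_n\frac{\lambda(n)}{n^s}V_\eta\Big(\frac{\log n}{\log T}-x\Big),
\qquad
M(s)=\sum_n\frac{\mu_L(n)}{n^s}V_\delta\Big(\frac{\log n}{\log T}-2\delta\Big).
\]
When no argument is shown, $n^{-s}$ is replaced by $\omega(n)n^{-1/2}$. Let
$D$ denote either $D_x$ or $\partial_xD_x$, and let
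\[
\cL(w)=\prod_{p\le T^2}\prod_{j\le d}
\big(1-\alpha_{a,j}(p)\omega(p)p^{-1/2-w/\log T}\big)^{-1}.
\]

\begin{lem}\label{trunc}
The variables $De^{-S}$ and $Me^{S}$ are tame, as is $\cL(w)e^{-S}$ for
$|w|\le1$. For $t\asymp T$,
\begin{equation}\label{afe}
|L(\tfrac12+it)|^2\ll T^{-2/3}+\int_{|x-d/2|\le\eta}
\big(|D_x(\tfrac12+it)|^2+|\partial_xD_x(\tfrac12+it)|^2\big)\,dx .
\end{equation}
\end{lem}

\begin{proof}
For $|\Re w|\le1$ we have $\log|\cL(w)|=S+F+O(1)$, where $F$ satisfies the
hypotheses of Lemma~\ref{conc} with $y=1+|w|$. Hence
$\|(\cL(w)e^{-S})^{\pm1}\|_m\ll\exp(|w|^{3/5})$. Now
\[
D_x=\frac1{2\pi i}\int_{(1)}\cL(w)\widetilde g(\eta w)e^{wx}\frac{dw}w,
\]
and there are similar formulae for $\partial_xD_x$ and, with $1/\cL(w)$, for
$M$. Minkowski's inequality gives the tameness.

Choose $x=\log C(t)/(2\log T)$. Then
\[
L(\tfrac12+it)=\frac1{2\pi i}\Big(\int_{(1)}-\int_{(-1)}\Big)
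L\Big(\frac12+it+\frac w{\log T}\Big)\widetilde g(\eta w)e^{wx}\frac{dw}w .
\]
The range $|w|>\log^2T$ and the possible pole of $L$ are negligible. The
first integral gives $D_x(\frac12+it)$. In the second we replace $w$ by $-w$
and apply the functional equation. By Stirling's formula its factor is
$\epsilon_te^{2wx}(1+O(T^{-1+o(1)}))$, with $|\epsilon_t|=1$. By the
convexity bound, the second integral therefore gives
$\epsilon_t\overline{D_x(\frac12+it)}+O(T^{-1/3})$. Sobolev's inequality in
$x$ yields \eqref{afe}.
\end{proof}

\subsection{Twisted second and fourth moments}

\begin{prop}\label{twisted}
Let $\rho\in\{2,4/d\}$, and let $I\subset[T/4,3T]$ be an interval with
$|I|\ge T^{d\rho/6+\varepsilon}$. For every polynomial $A$ of height at most
$T^{10\delta}$,
\[
\frac1{|I|}\int_I|L(\tfrac12+it)|^\rho|A(t)|^2dt\ll\E\big[e^{\rho S}|A|^2\big].
\]
\end{prop}

Write $X\lesssim Y$ for $X\ll T^{C\delta}Y$ with an absolute constant $C$. A
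smooth function is \emph{inert} if each variable has a prescribed order of
magnitude on its support, and all its derivatives with respect to the
logarithms of the variables are bounded. The passage to short intervals uses
the following estimate, proved in Appendix~\ref{appB}.

\begin{lem}\label{shifted}
Let $\lambda$ be a fixed Dirichlet character, with $\fd=1$. Alternatively,
let $\lambda$ be the divisor function $\sigma_0$ or the coefficient sequence
of a fixed newform, with $\fd=2$. Let $t_0\asymp T$,
$T^{\fd/3+\varepsilon}\ll G\le T^{1-\eta}$ and $N\lesssim T^{\fd/2}$. Let
$u,v\lesssim1$ be positive integers, let $\alpha_h\ll1$, and let $W(y,h)$ be
inert on $y\asymp N$, $|h|\asymp N/G$. Then
\[
\mathcal C:=\sum_h\alpha_h\sum_{um-vn=h}\lambda(m)\overline{\lambda(n)}
W(vn,h)\Big(1+\frac h{vn}\Big)^{-it_0}\lesssim NT^{\fd/2}G^{-3/2}.
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{twisted}]
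Expand $|A(t)|^2=\sum c(u/v)(u/v)^{-it}$. Here $uv\lesssim1$ and
$\sum|c(u/v)|\lesssim\E|A|^2$. By \eqref{crude}, an error $\lesssim T^{-c}$
in each mean value twisted by $(u/v)^{-it}$ is acceptable, provided that
$c>0$ does not depend on $\delta$.

Put $H_1=T^{1-\eta}$. Fix a Schwartz function $\Phi\ge0$ with $\Phi\ge1$ on
$[0,1]$, whose transform $\widehat\Phi(\xi)=\int\Phi(x)e^{-ix\xi}dx$ is
supported in $[-1,1]$. The first two steps treat $I=[t_0,t_0+H_1]$ for any
$t_0\asymp T$, and hence all longer intervals.

\emph{Step 1: long intervals, $d=2$.}
We use the following bound. If $h\ne0$, $(u,v)=1$, and $W$ is supported in
$[1,2]$ with $W^{(j)}\ll_jZ^j$, $Z\ge1$, then
\begin{equation}\label{harcos}
\sum_{um-vn=h}\lambda(m)\overline{\lambda(n)}W(vn/N)
\ll(uv|h|Z)^{O(1)}N^{19/20}.
\end{equation}
For holomorphic forms and Maass forms of weight zero this is a weak form of
\cite[Theorem~1]{Harcos}. For every cuspidal representation, and so also in
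weight one, it follows from the spectral decomposition in
\cite[Theorem~2 and Remark~12]{BH}.

Open the square in $H_1^{-1}\int|D|^2(u/v)^{-it}\Phi((t-t_0)/H_1)\,dt$. The
terms $um=vn$ give $\widehat\Phi(0)\E[|D|^2\omega(u)\overline{\omega(v)}]$.
The others satisfy $|\log(um/vn)|\le1/H_1$, so $vn\gg H_1$ and
$0<|um-vn|\ll T^{4\eta}$. After a dyadic partition, \eqref{harcos} with
$Z=T^\eta$ bounds them by $T^{-1/20+O(\eta)}$. By Lemma~\ref{trunc},
$\E|DA|^2\ll\E[e^{2S}|A|^2]$. With \eqref{afe}, this proves the claim.

\emph{Step 2: long intervals, $d=1$.}
Let $L=L(s,\chi)$. We use Wu's extension \cite[Proposition~3.1]{Wu} of
\cite{BCR}, which allows any length $T^\theta$ with $\theta<17/33$. For small
$\eta$ and $B_0(t)=\sum_{n\le T^{0.51}}\chi(n)\beta_nn^{-1/2-it}$ with
$\beta_n\ll1$, it gives
\begin{multline*}
\frac1{H_1\sqrt\pi}\int|L(\tfrac12+it)B_0(t)|^2e^{-(t-t_0)^2/H_1^2}dt\\
=\frac{\varphi(\fq)}{\fq}\sum_{(mn,\fq)=1}
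\frac{\beta_m\overline{\beta_n}}{[m,n]}\log\frac{Y(m,n)^2}{mn}+O(T^{-c}).
\end{multline*}
Here $c=c(\eta)>0$, and $Y/t_0$ is a positive constant depending on $\fq$.

Put $x_p=p^{-1/2-w/\log T}$ and consider the product of Poisson kernels
\[
\Pi_w=\prod_{p\le T^2,\ p\nmid\fq}
\frac{1-x_p^2}{(1-x_p\chi(p)\omega(p))(1-x_p\overline{\chi(p)\omega(p)})}.
\]
For coprime $m,n\le T$ with $(mn,\fq)=1$ we have
$\E[\Pi_w\omega(m)\overline{\omega(n)}]
=\overline{\chi(m)}\chi(n)(mn)^{-1/2-w/\log T}$. The main term is therefore
\begin{equation}\label{poisson}
\frac{\varphi(\fq)}{\fq}\frac{\log T}{2\pi i}\oint_{|w|=1}
\E\big[\Pi_w|B_0|^2\big]Y^{w/\log T}\frac{dw}{w^2}.
\end{equation}
Polarize this formula, apply it to the pairs $(u^{-it},v^{-it})$ and
$(Du^{-it},Dv^{-it})$, and sum over $u/v$. This shows that it holds for
$B_0=A$ and $B_0=DA$, with an acceptable error.

On the circle, Mertens' theorem gives
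$|\Pi_w|\log T\ll|\cL(w)\cL(\overline w)|$. By Lemma~\ref{trunc},
\eqref{poisson} is $\ll\E[e^{2S}|A|^2]$ for $B_0=A$, and
$\ll\E[e^{4S}|A|^2]$ for $B_0=DA$. The first bound is the case $\rho=2$. For
$\rho=4$, apply \eqref{afe} to one factor $|L|^2$ and use the second bound.
The term $T^{-2/3}$ is absorbed by the first bound and \eqref{crude}.

\emph{Step 3: short intervals.}
Let $I=[t_0,t_0+H_0]$ with $H_0<H_1$. A smooth dyadic partition of the
Fourier transform gives
\[
\frac1{H_0}\Phi\Big(\frac{t-t_0}{H_0}\Big)
=\Psi(t)+\sum_G\frac1G\Phi_G\Big(\frac{t-t_0}G\Big).
\]
Here $\Psi(t)\ll_jH_1^{-1}(1+|t-t_0|/H_1)^{-j}$ for all $j$, the sum is over
dyadic $G$ with $H_0\ll G\le H_1$, and $\widehat{\Phi_G}$ is inert on
$|\xi|\asymp1$. Steps 1 and 2 bound the contribution of $\Psi$, the range
outside $[T/5,4T]$ being negligible.

When $\rho=4$ we first enlarge the integrand by positivity to
\[
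\sumstar_{\psi\bmod\fq}|L(\tfrac12+it,\psi)|^4|A_\psi(t)|^2,
\qquad A_\psi(\omega)=A(\psi\overline\chi\omega),
\]
where $\psi$ runs over primitive characters. By rotation invariance every
term has the same model mean. So the contribution of $\Psi$ is still of the
required size.

It remains to save a power of $T$ for each $G$ and each twist $u/v$. Write
$L^{\rho/2}=\sum\lambda'(n)n^{-s}$, of degree $\fd=d\rho/2\le2$. The usual
approximate functional equation and Stirling's formula give, for $t\asymp T$,
\[
|L(\tfrac12+it)|^\rho=2\sum_{m,n}
\frac{\lambda'(m)\overline{\lambda'(n)}}{\sqrt{mn}}\Big(\frac mn\Big)^{-it}
V\Big(\frac{mn}{C(t)^{\rho/2}}\Big)+\mathcal E(t),
\]
where $V(y)=\frac1{2\pi i}\int_{(\delta)}y^{-s}e^{s^2}ds/s$. The relative
error in Stirling's formula is $O((1+|s|)^2/T)$, and the mean square of
$L^{\rho/2}$ on the line $\frac12+\delta$ is $\lesssim1$. Hence
$\int_{T/5}^{4T}|\mathcal E|\lesssim1$, and $\mathcal E$ contributes
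$\lesssim1/G$.

Expand $V(mn/C(t)^{\rho/2})$ in powers of $(t-t_0)/t_0$. Since
$G\le T^{1-\eta}$, a bounded number of terms suffices. Multiplying
$\Phi_G(x)$ by a power of $x$ preserves the property of $\widehat{\Phi_G}$
stated above. Integration over $t$ then produces the factor
\[
(um/vn)^{-it_0}\,\widehat{\Phi_G}\big(G\log(um/vn)\big).
\]
We localize to $vn\asymp N\lesssim T^{\fd/2}$. Then $h=um-vn$ satisfies
$|h|\asymp N/G$, and each piece has the form $\sqrt{uv}\,\mathcal C/N$ with
$\lambda=\lambda'$.

When $\rho=4$, the sum over $\psi$ replaces the characters by the condition
$(mn,\fq)=1$ and the factor
$\alpha_h=\sum_{j\mid(\fq,h)}\mu(\fq/j)\varphi(j)$. We remove the condition by
\[
\mathbf1_{(m,\fq)=1}\sigma_0(m)
=\sum_{j_1,j_2\mid\fq,\ j_1j_2\mid m}\mu(j_1)\mu(j_2)\sigma_0(m/j_1j_2),
\]
which multiplies $u$ and $v$ by bounded integers. In every case
Lemma~\ref{shifted} applies, and each piece is
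$\lesssim T^{\fd/2}G^{-3/2}\ll T^{-3\varepsilon/2}$.
\end{proof}

\subsection{A twisted logarithmic moment}

\begin{prop}\label{logmoment}
Let $I\subset[T/2,5T/2]$ be an interval with $|I|\ge T^{d/3+\varepsilon}$.
For every polynomial $A$ of height at most $T^{5\delta}$,
\[
\frac1{|I|}\int_I\big|\log|(LM)(\tfrac12+it)|\big|\,|A(t)|^2dt\ll\E|A|^2 .
\]
\end{prop}

\begin{proof}
Assume $\E|A|^2=1$, and let $d\mu=|I|^{-1}|A(t)|^2dt$ on the
$1$-neighbourhood of $I$. Its mass is $O(1)$. Put
\[
\mathcal I(z)=\int|(LM)(\tfrac12+z+it)-1|^2d\mu(t)
\qquad(|\Re z|\le30,\ |\Im z|\le\log T).
\]
Then $\log\mathcal I$ is subharmonic, and $\mathcal I\le T^{O(1)}$.

On $\Re z=0$ we have $\mathcal I\ll1$. This follows from
Proposition~\ref{twisted} with $\rho=2$, applied to $M$ times a translate of
$A$, and from the tameness of $Me^S$. On $\Re z=30$ we have
$\mathcal I\ll T^{-30\delta}$, because the coefficients of $LM-1$ are $O(n)$
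and vanish for $n\le T^\delta$. Apply the maximum principle to
$\log\mathcal I(z)+\Re z^2+c\,\Re z\log T$, with $c=\delta$ on the right half
of the rectangle and with a large constant $c$ on the left half. For
$|w|\le30\log T$ this gives
\begin{equation}\label{decay}
\mathcal I(w/\log T)\ll e^{O(|w|)},\qquad
\mathcal I(w/\log T)\ll e^{-\delta\Re w}\quad\text{if }\Re w\ge0 .
\end{equation}

Put $f_t(w)=(LM)(\frac12+it+w/\log T)$. Let $n(t)$ be the least positive
integer $n$ with $|f_t(n)|\ge\frac12$. Then $n(t)\le2\log T+1$, and
\eqref{decay} gives $\mu\{n(t)=n\}\ll e^{-\delta n}$. Let
$\Theta_n(t)=\log(2+\max_{|w|\le9n}|f_t(w)|)$. The square of this maximum is
$\ll\iint_{|w|\le10n}|f_t|^2$, so \eqref{decay} also gives
$\int\Theta_n^2\,d\mu\ll n^2$.

Suppose $n(t)=n$. By Jensen's formula $f_t$ has $O(\Theta_n)$ zeros $w_j$ in
$|w-n|\le4n$. By the Borel--Carath\'eodory theorem,
\[
\log|f_t(w)|=\sum_j\log\frac{|w-w_j|}n+O(\Theta_n)\qquad(|w-n|\le2n).
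\]
Thus $\int_{-1}^1|\log|f_t(iy)||\,dy\ll\Theta_n\log2n$. Summing over $n$ with
the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{avglog}
\int_{-1}^1\int\big|\log|f_t(iy)|\big|\,d\mu(t)\,dy\ll1 .
\end{equation}

Finally, $A_1(t)=A'(t)/\log T$ is a polynomial of height at most
$T^{5\delta}$ with $\E|A_1|^2\le1$, and
\[
|A(t)|^2\ll\int_{-1}^1\big(|A|^2+|A_1|^2\big)\Big(t-\frac y{\log T}\Big)\,dy .
\]
Insert this, translate $t$, and apply \eqref{avglog} to $A$ and to $A_1$.
\end{proof}

\section{Moment computations}\label{s4}

\subsection{The prime blocks in the model}
Put $\Sigma_j=\sum_{0\le n<j}|\cP_n|$, so that $|\cS-\cS_j|\le\Sigma_j$.

\begin{lem}\label{blocks}
For fixed $C$ and $m$, and all $j\ge j_0$,
\[
\|e^{C\Sigma_j}\|_m\ll e^{U_j},\qquad\|\cQ_j\|_m\ll e^{-K_j}.
\]
For $j>j_0$ the second constant does not depend on $j_0$. Moreover,
$\cN_j(\bz)e^{-\bz\cdot\cS_j}$ is tame, uniformly for $j\ge j_0$ and
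$|z_a|\le B$.
\end{lem}

\begin{proof}
The quantity $\Sigma_j$ is at most the largest of the $2^{rj}$ sums
$\sum_{n<j}\sum_a\pm\cP_n^{(a)}$. Lemma~\ref{conc} applies to each of them
with $y=e^j$, and this gives the first bound. For $j>j_0$ the same lemma
gives $\|\cP_{j-1}\|_{2mK_{j-1}}\ll(je^j)^{1/2}$. Hence
\[
\|\cQ_j\|_m\le\big(O(je^{-j/3})\big)^{K_{j-1}}\ll e^{-K_j}.
\]
Finally, splitting according to the value of $\nu$ and using \eqref{taylor},
\[
|\cN_j(\bz)e^{-\bz\cdot\cS_j}|\ll1+\sum_{n>j}\cQ_ne^{C\Sigma_n}
\]
for a fixed $C$. The right-hand side is tame by the first two bounds.
\end{proof}

\subsection{The mean-value estimates}

\begin{proof}[Proof of Proposition~\ref{master}]
Write $L_a$ and $M_a$ for the values of the $L$-function and its mollifier at
$\frac12+it+i\tau_a$. Let $\boldsymbol e_a$ be the $a$th coordinate vector.
We have $R_a\le e^{\rho_aR_a}$ and
\[
-R_a\le\big|\log|L_aM_a|\big|+|M_a|^2e^{2\cS_*^{(a)}}.
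\]
On the set $\nu=j$, \eqref{taylor} and Cauchy's formula give
\begin{align*}
e^{\rho_aR_a}e^{\bk\cdot\cS_*}
&\ll|L_a|^{\rho_a}\big|\cN_j(\tfrac12\bk-\tfrac12\rho_a\boldsymbol e_a)\cQ_j\big|^2,\\
\max(0,-R_a)\,e^{\bk\cdot\cS_*}
&\ll\big|\log|L_aM_a|\big|\,\big|\cN_j(\tfrac12\bk)\cQ_j\big|^2
+\big|M_a\cN_j(\tfrac12\bk+\boldsymbol e_a)\cQ_j\big|^2,\\
\mathcal Ye^{\bk\cdot\cS_*}\le\mathcal Y^2e^{\bk\cdot\cS_*}
&\ll\int\Big|\cN_j(\tfrac12\bk)\cQ_j
\prod_{j_0\le n<j}E_{K_n}(\bz\cdot\cP_n)\Big|^2|d\bz|,
\end{align*}
where the integral is over the torus $|z_1|=\dots=|z_r|=2B$.

Multiply by $|A|^2$ and average over all of $[T,T+H]$. Every polynomial
inside a square has height at most $T^{5\delta}$. We pass to the model by
Proposition~\ref{twisted} in the first line, by Proposition~\ref{logmoment}
in the logarithmic term, and by \eqref{MV} in the other two terms. By
Lemmas~\ref{trunc} and~\ref{blocks}, each resulting mean is
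\[
\ll\cM(\bk,A)\,\E_{\bk,A}\big[Z'\cQ_j^2e^{C\Sigma_j}\big]
\ll e^{-K_j}\cM(\bk,A),
\]
with $Z'\ge0$ tame and $C$ fixed. Now sum over $j\ge j_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mass}]
The upper bound in the first assertion follows from Proposition~\ref{master},
since $\mathcal Y\ge1$. For the lower bound, take $j_0$ so large that
$\sum_{j>j_0}\|\cQ_j\|_2^2\le\frac1{10}$ for every tilted measure. Put
$A_1=\cN(\frac12\bk)A$. By \eqref{MV}, and using the measure
$\E_{\boldsymbol0,A_1}$,
\[
\langle\mathbf1_{\nu>j_0}|A_1|^2\rangle
\le2\sum_{j>j_0}\E|\cQ_jA_1|^2\le\tfrac15\E|A_1|^2 .
\]
With \eqref{MV} and \eqref{taylor}, this gives
\[
\langle e^{\bk\cdot\cS_*}|A|^2\rangle\gg\E|A_1|^2
=\cM(\bk,A)\,\E_{\bk,A}\big[|\cN(\tfrac12\bk)|^2e^{-\bk\cdot\cS}\big].
\]
With tilted probability at least $\frac12$ we have both $\nu=j_0$ and
$\Sigma_{j_0}\ll1$. So the last expectation is $\gg1$, by \eqref{taylor}.

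Now let $A=1$. The functions
\[
\mathcal Y^{-1}\big(\cN(\bz)e^{-\bz\cdot\cS_*}-1\big),\qquad
\langle\cN(\bz)\rangle-\E\cN(\bz),\qquad
\E_{\bk,1}\big[\cN(\bz)e^{-\bz\cdot\cS}\big]-1
\]
are holomorphic in $\bz$ and vanish at $\boldsymbol0$. They are bounded for
$|z_a|\le B$. For the first this is the definition of $\mathcal Y$. For the
third it follows from Lemma~\ref{blocks}. For the second it follows from
\eqref{MV}, since Lemmas~\ref{conc} and~\ref{blocks} give
$\E|\cN(\bz)|^2\le T^{o(1)}$. By the Schwarz lemma all three are $O(|\bk|)$
at $\bz=\bk$. Proposition~\ref{master} and the bound $\cM(\bk,1)\ge1$ then
give
\[
\langle e^{\bk\cdot\cS_*}\rangle
=\langle\cN(\bk)\rangle+O\big(|\bk|\cM(\bk,1)\big)
=\big(1+O(|\bk|)\big)\cM(\bk,1).
\]
Together with the first assertion, this proves the second.
\end{proof}

\appendix

\section{The concentration inequality}\label{appA}

The argument is modelled on the standard bound for creation and annihilation
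operators in terms of the number operator.

\begin{proof}[Proof of Lemma~\ref{conc}]
Let $\mu$ be the product probability measure with density proportional to
$e^{\bk\cdot\cS}$, and let $\|\cdot\|$ be its $L^2$ norm. Put
$\theta_p=\min(1,y\log p/\log T)$. The local densities of $\mu$ are
$1+O(b_p)$, so the $\mu$-mean of $F_p$ is $O(b_p^2\theta_p)$. By
\eqref{primes}, subtracting these means changes $F$ by $O(\log2y)$. We may
therefore assume that they vanish. Again by \eqref{primes},
\[
\sigma^2:=\sum_p\|F_p\|_\infty^2/\theta_p\ll\log2y .
\]

Every $f\in L^2(\mu)$ has an orthogonal Hoeffding decomposition
$f=\sum_Ef_E$ over sets of primes. Here $f_E$ depends only on the coordinates
in $E$ and has mean zero in each of them. Define the degree of $f$ to be the
largest value of $\sum_{p\in E}\theta_p$ with $f_E\ne0$. Since $A$ has height
at most $T$, its degree is at most $y$.

Let $f$ have degree at most $\Delta$. Then $Ff$ has degree at most
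$\Delta+1$. With $\mu_p$ denoting integration over $\omega(p)$, write
\[
Ff=\sum_pF_p\,\mu_pf+\sum_pF_p\,(f-\mu_pf).
\]
By the triangle and Cauchy--Schwarz inequalities, the second sum has norm at
most
\[
\sigma\Big(\sum_p\theta_p\|f-\mu_pf\|^2\Big)^{1/2}\le\sigma\sqrt\Delta\,\|f\| .
\]
The $E$-component of the first sum is $\sum_{p\in E}F_pf_{E\setminus\{p\}}$.
Its squared norm is at most
\[
(\Delta+1)\sum_{p\in E}\theta_p^{-1}\|F_p\|_\infty^2\|f_{E\setminus\{p\}}\|^2 .
\]
Summing over $E$, we conclude that $\|Ff\|\le2\sigma\sqrt{\Delta+1}\,\|f\|$.
By induction $\|F^nA\|\le(2\sigma\sqrt{y+n})^n\|A\|$, which is the first
assertion.

For the second, use $e^{|x|}\le2\sum_n|x|^{2n}/(2n)!$, together with
$(y+n)^n\le(2y)^n+(2n)^n$ and $n^n/(2n)!\le1/n!$. This gives
\[
\E_{\bk,A}\,e^{m|F|}\ll\exp\big(O(\sqrt{y\log2y})\big)+(2y)^{O(1)},
\]
which suffices.
\end{proof}

\section{Shifted convolution sums with an oscillating weight}\label{appB}

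We prove Lemma~\ref{shifted}. Put
\[
J=N/G,\qquad P=T/G\ge T^\eta,\qquad e(x)=e^{2\pi ix}.
\]
We may assume that $J\gg1$ and that $h$ has a fixed sign. \emph{Negligible}
means $O_j(T^{-j})$ for every $j$, and we omit such terms.

\subsection{Characters}
For fixed $h$, the variable $y=vn$ runs through $\lesssim1$ progressions of
modulus $\lesssim1$, on each of which the characters are constant. The phase
$t_0\log(1+h/y)$ has first derivative of order $P/N$ and second derivative of
order $P/N^2$. Apply Poisson summation. The zero frequency is negligible,
since $P\ge T^\eta$, and only $\lesssim P/N$ other frequencies contribute.
Each gives $O(NP^{-1/2})$ by the second derivative test. Hence
$\mathcal C\lesssim JP^{1/2}=NT^{1/2}G^{-3/2}$.

\subsection{Voronoi summation and Kloosterman sums}
From now on $\fd=2$. Then $J\lesssim P$, and we must show that
\begin{equation}\label{goal}
\mathcal C\lesssim P\sqrt{NJ}.
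\end{equation}
Since $T/G^2\ll1$, we may replace $(1+h/vn)^{-it_0}$ by $e^{-it_0h/(vn)}$,
after changing the inert weight. Put
\[
X_0=(P^3/T)^{1/2}\ll T^{-\varepsilon},\qquad
\Omega(X)=\exp\big(-3i\operatorname{sgn}(h)(t_0X^2/4)^{1/3}\big).
\]

Let $(x,c)=1$. For a newform, suppose also that its level $\fq$ divides $c$,
and let $\chi_f$ be its nebentypus. For $\phi\in C_c^\infty(0,\infty)$, the
Voronoi formula reads
\[
\sum_n\lambda(n)e\Big(\frac{nx}c\Big)\phi(n)=\mathcal R
+\frac{\overline{\chi_f(x)}}c\sum_\pm\sum_n\lambda(n)
e\Big(\pm\frac{n\overline x}c\Big)
\int\phi(y)\cJ_\pm\Big(\frac{4\pi\sqrt{ny}}c\Big)dy .
\]
For a newform $\mathcal R=0$. For $\sigma_0$ we have $\chi_f=1$ and
$\mathcal R=c^{-1}\int(\log(y/c^2)+2\gamma_{\rm E})\phi(y)\,dy$. See
\cite[Proposition~1]{Harcos}, \cite[\S2]{HM} and \cite[\S4.5]{IK}. The
kernels are fixed combinations of Bessel functions, and for $y>0$
\[
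y^j\cJ_+^{(j)}(y)\ll_jy^{-1/2}e^{-y/2},\qquad
\cJ_-(y)=y^{-1/2}\sum_\pm e^{\pm iy}g_\pm(y),\quad y^jg_\pm^{(j)}(y)\ll_j1 .
\]

Apply this with a fraction $x'/c'$, where $c'\le T^{O(1)}$ lies in a dyadic
range, and with $\phi(y)=W(vy,h)e^{-it_0h/(vy)}$. Integration by parts shows
that $\mathcal R$ and the terms with $\cJ_+$ are negligible. After rescaling
to $y\asymp1$, the terms with $\cJ_-$ have phase
\[
-\frac{t_0h}{Ny}\pm\frac{4\pi}{c'}\sqrt{\frac{nNy}v}.
\]
They are negligible unless $n\asymp vc'^2P^2/N$. In that range the kernel has
size $P^{-1/2}$, and stationary phase, in the form of \cite{KPY}, saves
another $P^{-1/2}$. We obtain
\begin{multline}\label{dual}
\sum_n\overline{\lambda(n)}e\Big(\frac{nx'}{c'}\Big)W(vn,h)e^{-it_0h/(vn)}\\
=\frac{\chi_f(x')N}{vc'P}\sum_n\overline{\lambda(n)}
e\Big(-\frac{n\overline{x'}}{c'}\Big)W_1(h,n,c')\,
\Omega\Big(\frac{4\pi}{c'}\sqrt{\frac{|h|n}v}\Big),
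\end{multline}
where $W_1$ is inert and the argument of $\Omega$ is $\asymp X_0$. The same
holds if $W$ also depends on $c'$ in an inert way.

Let $S_{\infty\mathfrak a}(h,l;\gamma)$ denote the Kloosterman sums of a group
$\Gamma_0(R)$ attached to the cusps $\infty$ and $\mathfrak a$, as in
\cite{DI}.

\begin{lem}\label{kloos}
Let $\phi=W\Omega$, with $W$ inert on $X\asymp X_0$. Let $K\le T^{O(1)}$ and
$\alpha_h\ll1$. Uniformly in $R$, $\mathfrak a$ and the complex numbers
$\beta_l$,
\[
\sum_{|h|\asymp J}\sum_{l\asymp K}\alpha_h\beta_l\sum_\gamma
\frac{S_{\infty\mathfrak a}(h,-l;\gamma)}\gamma
\phi\Big(\frac{4\pi\sqrt{|h|l}}\gamma\Big)
\lesssim\Big(J(P^2+K)\sum_l|\beta_l|^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Apply the Kuznetsov formula \cite[Theorem~1]{DI}. Up to constants, its
transforms are the integrals of $\phi(X)\,dX/X$ against
\[
J_{n-1}(X),\qquad\frac{J_{2it}(X)-J_{-2it}(X)}{\sinh\pi t},\qquad
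\cosh(\pi t)K_{2it}(X).
\]
Here $X\le1$. Under powers of $X\partial_X$ the first kernel remains
$O(2^{-n})$. The other two remain $O(X^{-1})$ when $t\in[-1,1]$ or $t$ is
exceptional. The phase of $\Omega$ has size $P\ge T^\eta$, so all these
transforms are negligible.

For real $|t|\ge1$, the power series and Stirling's formula write the last
two kernels as $|t|^{-1/2}\sum_\pm X^{\pm2it}f_\pm(X,t)$, with
$(X\partial_X)^jf_\pm\ll_j1$. If $|t|\asymp P$, the second derivative test in
the variable $\log X$ bounds the transforms by $O(P^{-1})$. Otherwise
integration by parts bounds them by $O_j((P+|t|)^{-j})$.

By the spectral large sieve \cite[Theorem~2]{DI}, the spectrum up to height
$t\ge1$ has large sieve constant $\lesssim t^2+K$ for sequences of length
$K$, uniformly in the level and the cusp. By Cauchy--Schwarz the sum is
therefore
\[
\lesssim P^{-1}\big((P^2+J)J\big)^{1/2}
\Big((P^2+K)\sum_l|\beta_l|^2\Big)^{1/2}.
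\]
Since $J\lesssim P$, the lemma follows.
\end{proof}

\subsection{Newforms}
We use Jutila's circle method with very large moduli, as in
Blomer--Mili\'cevi\'c \cite{BM}. Let $Q=T^{10}$. Let $W_0\ge0$ be a fixed
bump function on $[1,2]$, and put
$\Lambda=\sum_{\fq uv\mid c}W_0(c/Q)\varphi(c)\gtrsim Q^2$. A Ramanujan sum at
an integer $k\ne0$ is at most $|k|$ in modulus, so
\[
\frac1\Lambda\sum_{\fq uv\mid c}W_0(c/Q)\sumstar_{x\bmod c}e(xk/c)
=\mathbf1_{k=0}+O(|k|Q/\Lambda).
\]
Insert a redundant inert weight on $um\asymp N$, and use this identity with
$k=vn+h-um$. The total error is $O(1)$.

Apply \eqref{dual} to the sum over $n$, with $c'=c/v$. The dual variable
satisfies $vn\asymp K:=Q^2P^2/N$. Voronoi summation to the modulus $c/u$
turns the sum over $m$ into
\[
\overline{\chi_f(-x)}\,\frac Nc\sum_\pm\sum_m\lambda(m)
e\Big(\mp\frac{um\overline x}c\Big)\mathcal W_\pm\Big(\frac{umN}{c^2}\Big),
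\qquad\xi^j\mathcal W_\pm^{(j)}(\xi)\ll_{j,j'}\xi^{-1/4}(1+\xi)^{-j'}.
\]
We localize smoothly to $um\asymp\xi Q^2/N$, where we may take
$\xi\le T^\delta$.

The two values of $\chi_f$ multiply to $\chi_f(-1)$. So the sum over $x$ is
the classical Kloosterman sum $S(h,-l;c)$, with $l=vn\pm um\asymp K$. Since
$um/vn\ll T^\delta P^{-2}$, replacing $vn$ by $l$ in the argument of $\Omega$
changes the summand by an inert factor. The whole weight is now
$\xi^{-1/4}\Omega(X)$ times an inert function of $h,m,n$ and
$X=4\pi\sqrt{|h|l}/c$. We separate $h,m,n$ by Mellin inversion. The Mellin
variables $y_1,y_2,y_3$ then carry a rapidly decaying weight, and the
coefficient of $l$ is
\[
\beta_l=\sum_{vn\pm um=l}\lambda(m)\overline{\lambda(n)}m^{iy_2}n^{iy_3},
\]
with $m$ and $n$ in fixed intervals.

Wilton's bound $\sum_{m\le x}\lambda(m)e(m\theta)\ll x^{1/2+o(1)}$ holds
uniformly in $\theta$ (see \cite[\S2]{HM}). With Parseval's identity and
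$\sum_{n\le x}|\lambda(n)|^2\ll x$, it gives
\[
\sum_l|\beta_l|^2\lesssim(1+|y_2|)^2\,\frac{\xi Q^2}N\,K .
\]
Lemma~\ref{kloos}, for $\Gamma_0(\fq uv)$ and $\mathfrak a=\infty$, bounds
each piece by
\[
\lesssim\frac{N^2}{Q^3P}\,\xi^{-1/4}J^{1/2}K\Big(\frac{\xi Q^2}N\Big)^{1/2}
=\xi^{1/4}P\sqrt{NJ}.
\]
This proves \eqref{goal} for newforms.

\subsection{The divisor function}
We open one divisor function smoothly, as in Meurman \cite{Meurman}. Choose a
smooth $V$ with $V(x)+V(1/x)=1$ and $V(x)=0$ for $x\ge2$. Then
$\sigma_0(m)=2\sum_{j\mid m}V(j/\sqrt m)$. Detecting $uj\mid k$ by additive
characters gives
\[
\mathbf1_{u\mid k}\,\sigma_0(k/u)=\sum_c\frac{u_0}{uc}
\mathcal V\Big(\frac{c\sqrt u}{u_0\sqrt k}\Big)\sumstar_{x\bmod c}e(xk/c),
\qquad u_0=(u,c),
\]
where $\mathcal V(\xi)=2\sum_{j\ge1}V(j\xi)/j$. This function vanishes for
$\xi\ge2$, and $\xi^j\mathcal V^{(j)}(\xi)\ll_j\log(4/\xi)$ for $\xi\le2$. We
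take $k=vn+h$ and localize smoothly to $c\asymp Q$, where now
$Q\lesssim\sqrt N$. Put
\[
v_0=(v,c),\qquad v'=v/v_0,\qquad c'=c/v_0,
\]
and apply \eqref{dual} with $x'=xv'$. The exponential that results is
$e(hx/c-n\overline{xv'}/c')$.

Sort the fractions $x/c$ by their cusp $\mathfrak a$ for $\Gamma_0(uv)$. There
are $\lesssim1$ cusps. Write $\mathfrak a=\sigma\infty$ with
$\sigma\in\mathrm{SL}_2(\mathbb Z)$. Its width is $w=uv/(uv,c^2)$. The
fractions equivalent to $\mathfrak a$ correspond to the matrices
$\left(\begin{smallmatrix}x&*\\c&y\end{smallmatrix}\right)\in\Gamma_0(uv)\sigma$,
with $x$ taken modulo $c$ and $y$ modulo $wc$. For the scaling matrix
$\sigma\operatorname{diag}(w^{1/2},w^{-1/2})$ we have
\[
S_{\infty\mathfrak a}(h,l;c\sqrt w)=\sum_{x,y}e\Big(\frac{hx}c+\frac{ly}{wc}\Big).
\]
The row $(c,y)$ is fixed modulo $uv$ up to a unit. Hence $u_0$, $v_0$ and the
residue $j\equiv-y\overline{c'}\pmod{v'}$ depend only on $\sigma$. Since
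$xy\equiv1\pmod c$, the integer $(y+jc')/v'$ is inverse to $xv'$ modulo $c'$.
Therefore
\[
e\Big(-\frac{n\overline{xv'}}{c'}\Big)
=e\Big(-\frac{nj}{v'}\Big)e\Big(-\frac{ly}{wc}\Big),
\qquad l=\frac{nv_0w}{v'} .
\]
The formula for $w$ shows that $v'\mid v_0w$, so $l$ is an integer.

The sum over $x$ is thus $e(-nj/v')S_{\infty\mathfrak a}(h,-l;c\sqrt w)$, and
the argument of $\Omega$ in \eqref{dual} is exactly
$4\pi\sqrt{|h|l}/(c\sqrt w)$. Here $l\asymp K:=wQ^2P^2/N\lesssim P^2$, and the
coefficient of $l$ is $\lesssim1$. Separate $h$ and $n$ by Mellin inversion
and apply Lemma~\ref{kloos}. Each piece is
\[
\lesssim\frac N{QP}\,J^{1/2}PK^{1/2}\lesssim P\sqrt{NJ}.
\]
This proves \eqref{goal}, and with it Lemma~\ref{shifted}. \qed

\end{document}
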